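\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Point}[equation]{}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\hgt}{ht}

\title{Blocks of defect zero for Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Granville--Ono theorem on core partitions to higher levels.
Outside finitely many configurations of the parameters, the Ariki--Koike
algebras with distinct parameters have a block of defect zero in every rank.
For repeated parameters and $q$ of large order, we determine the ranks in
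which such a block exists, apart from an initial segment whose length depends
only on the largest multiplicity. The first result has an analogue for every
affine Kac--Moody algebra of large rank.
\end{abstract}

\section{Introduction}

Fix a field $F$ and non-zero elements $q,Q_1,\dots,Q_r$ of $F$, with $q\ne1$.
Write $\Q=(Q_1,\dots,Q_r)$ and let $e\in\{2,3,\dots,\infty\}$ be the
multiplicative order of~$q$. The \textsf{Ariki--Koike algebra} $\HH_n(\Q)$,
of rank $n$ and level $r$, is generated over $F$ by $T_0,\dots,T_{n-1}$. These
satisfy the braid relations of type $B_n$ together with
\[
(T_0-Q_1)\cdots(T_0-Q_r)=0,\qquad (T_i-q)(T_i+1)=0\quad(1\le i<n).
\]
A block has \textsf{defect zero} if it is a simple algebra. Such a block
contains a single Specht module, which is both irreducible and projective.

When $r=1$ the blocks of defect zero are indexed by the $e$-core partitions
of~$n$. Granville and Ono~\cite{GO} proved that these exist for every $n$ as
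soon as $e\ge4$. This completed the determination of the finite simple groups
which have a $p$-block of defect zero. We consider the same existence problem
in arbitrary level.

\begin{Theorem}\label{main}
Suppose that $Q_1,\dots,Q_r$ are pairwise distinct, and that $e\ge33$ or
$r\ge1585$. Then $\HH_n(\Q)$ has a block of defect zero for every $n\ge0$.
\end{Theorem}

Whether such a block exists depends only on $n$, on $e$, and on the subsets of
$\Z/e\Z$ which describe the $q$-orbits of the parameters. So
Theorem~\ref{main} solves the problem for all but finitely many configurations
of distinct parameters. Some configurations must be excluded: when $r=1$ and
$e=2$ only the triangular numbers occur. We do not decide which of the
finitely many remaining configurations are true exceptions, and the two
constants are not optimal.

Fayers~\cite{Fa} described the blocks of defect zero in higher levels, and
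Jacon and Lecouvey~\cite{JL} interpreted their labels as core multipartitions.
Chapelier-Laget, Gerber, Jacon and Lecouvey~\cite{CGJL} proved that every $n$
occurs when $e\ge5$ and $\Q=(1,q,\dots,q^{e-1})$. They proposed the same
statement for $\Q=(1,q,\dots,q^{r-1})$ with $r\le e$, and
Theorem~\ref{main} proves this for all $e\ge33$. Gerber and Norton~\cite{GN}
studied the generating functions of core multipartitions for small values of
the parameters. They raised the question of deciding the existence of blocks
of defect zero without product formulae for these functions. Our argument uses
no generating functions.

\begin{Corollary}\label{BD}
Suppose that $e\ge33$. For every $n$, the Iwahori--Hecke algebra of type $B_n$
with parameters $q$ and $Q\ne0,-1$ has an irreducible projective module. If
$\operatorname{char}F\ne2$ then so does the Iwahori--Hecke algebra of
type~$D_n$.
\end{Corollary}

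Next, allow the parameters to repeat, and let $g$ be the greatest common
divisor of their multiplicities. A block of defect zero can exist only if
$g$ divides~$n$. Even when $g=1$ some small ranks may fail; for example,
$n=3$ fails for $\Q=(1,1,q,q^2,q^2)$ and every $e\ge4$. For large $e$ there
are no other obstructions.

\begin{Theorem}\label{repeated}
For each $M\ge1$ there exist integers $e_0$ and $n_0$, depending only on~$M$,
with the following property. Suppose that $e\ge e_0$, that $n\ge n_0$, and
that no parameter occurs more than $M$ times in~$\Q$. Then $\HH_n(\Q)$ has a
block of defect zero if and only if $g$ divides $n$.
\end{Theorem}

The point is that $n_0$ depends on neither $e$ nor $r$. In particular, for
$e\ge e_0$, existence in all ranks is decided by a bounded number of them.

These results are statements about orbits of affine Weyl groups. Let $\g$ be
an affine Kac--Moody algebra with simple roots $\alpha_0,\dots,\alpha_l$ and
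Weyl group~$W$, and let $\Lambda$ be a dominant integral weight. Set
$m_i=\langle\Lambda,\alpha_i^\vee\rangle$ and say that the node $i$ is
\textsf{marked} if $m_i>0$. The \textsf{size} of $\mu\in W\Lambda$ is
$|\mu|=\hgt(\Lambda-\mu)$, and we put
\[
S(\Lambda)=\{\,|\mu| : \mu\in W\Lambda\,\}\subseteq\N=\{0,1,2,\dots\}.
\]
This is the image of the \textsf{atomic length} of Chapelier-Laget and
Gerber~\cite{CG}, who asked when it is all of $\N$.

\begin{Theorem}\label{affine}
Suppose that $m_i\in\{0,1\}$ for all $i$ and that some node is marked.
\begin{enumerate}
\item[(i)] If $\g$ has type $A^{(1)}_{e-1}$ with $e\ge33$ then
$S(\Lambda)=\N$.
\item[(ii)] If $\g$ has any other type and $l\ge200$ then $S(\Lambda)=\N$,
with one exception. If the only marked node is an end node whose root is
longer than that of its neighbour, then $S(\Lambda)=\N\setminus\{2\}$.
\end{enumerate}
\end{Theorem}

Two level one cases of part (ii) were known, with much better bounds on the
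rank. These are the bar cores treated by Kiming~\cite{Ki} and the
self-conjugate cores treated in~\cite{BDFKS}.

In each proof we divide the Dynkin diagram into pieces which do not interact.
Translations along four orthogonal roots produce a complete arithmetic
progression of sizes (Proposition~\ref{progression}); as in~\cite{GO}, this
rests on the three squares theorem. A finite reflection group, acting on the
rest of the diagram, then fills the gaps. Section~3 computes the sizes
produced by a symmetric group. Theorem~\ref{main} is proved in section~4,
Theorem~\ref{repeated} in section~5, and Theorem~\ref{affine}(ii) in
section~6.

\section{Blocks and extremal weights}

Throughout, $[a,b]$ denotes an interval of integers. We begin with two known
results. The first separates the parameters into $q$-orbits.

\begin{Point}[Dipper--Mathas {\cite[Theorem 1.1]{DM}}]\label{morita}
Partition $\Q$ into $\Q_1,\dots,\Q_\kappa$ so that $Q_i$ and $Q_j$ lie in the
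same part exactly when $Q_i/Q_j$ is a power of $q$. Then $\HH_n(\Q)$ is Morita
equivalent to
\[
\bigoplus_{n_1+\dots+n_\kappa=n}
\HH_{n_1}(\Q_1)\otimes\dots\otimes\HH_{n_\kappa}(\Q_\kappa).
\]
\end{Point}

After rescaling $T_0$, the parameters in any one part are powers of $q$. In
this situation let $\g$ have type $A^{(1)}_{e-1}$, or type $A_\infty$ if
$e=\infty$, and let $\Lambda$ be a weight for which $m_i$ is the multiplicity
of $q^i$ as a parameter.

\begin{Point}[\cite{Ar,LM}, {\cite[Theorem 4.1]{Fa}},
{\cite[Proposition 11.4]{Kac}}]\label{blocks}
Suppose that all of the parameters are powers of $q$. The blocks of
$\HH_n(\Q)$ are indexed by the weights $\mu$ of the irreducible $\g$-module
$L(\Lambda)$ with $\hgt(\Lambda-\mu)=n$. The block indexed by $\mu$ has defect
zero if and only if $(\mu,\mu)=(\Lambda,\Lambda)$, or equivalently
$\mu\in W\Lambda$.
\end{Point}

Let $\Lambda^{(1)},\dots,\Lambda^{(\kappa)}$ be the weights attached to
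$\Q_1,\dots,\Q_\kappa$. Ariki--Koike algebras are cellular, and hence
split~\cite{GL}. So the blocks of the tensor products in (\ref{morita}) are
the tensor products of blocks, and we obtain the following.

\begin{Corollary}\label{sumset}
The algebra $\HH_n(\Q)$ has a block of defect zero if and only if
$n\in S(\Lambda^{(1)})+\dots+S(\Lambda^{(\kappa)})$.
\end{Corollary}

For $\mu\in W\Lambda$ and a simple reflection $s_i$ we have
\begin{equation}\label{step}
|s_i\mu|=|\mu|+\langle\mu,\alpha_i^\vee\rangle.
\end{equation}
Every element of $W\Lambda$ is reached from $\Lambda$ by simple reflections,
each of which increases the size. This has three consequences. First, every
size is divisible by $\gcd(m_i)$. Secondly, if $(m_0,m_1,m_2)=(2,1,2)$, no
other node is marked and $e\ge4$, then one step gives size $1$ or $2$ and two
steps give size at least~$4$. This is the example in the introduction.
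Thirdly, a weight of size $n$ involves only nodes at distance less than $n$
from a marked node. So whether $n\in S(\Lambda)$ has the same answer in type
$A_\infty$ as in type $A^{(1)}_{e-1}$ with $e$ large. \emph{We may therefore
assume that $e$ is finite.}

From now on $\g$ has either type $A^{(1)}_{e-1}$, or some other affine type
with $l\ge200$. In the first case call every node \textsf{ordinary}. In the
second case the diagram is a path with a fork or a double edge at each end.
We number it so that $1,\dots,l-1$ form a diagram of type $A_{l-1}$, and call
these nodes ordinary. Normalize the invariant form so that
$(\alpha_i,\alpha_i)=2$ for ordinary~$i$.

Let $\delta$ be the smallest positive imaginary root, except in type
$D^{(2)}_{l+1}$, where we take twice this root. Then $\delta-\alpha_i$ is a
real root for every ordinary~$i$, by \cite[Proposition 6.3]{Kac}. Set
\[
h=\hgt\delta\qquad\text{and}\qquad K=(\Lambda,\delta).
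\]
In type $A^{(1)}_{e-1}$ we have $h=e$, and $K=\sum_im_i$ is the level.

For an ordinary node $i$ let $t_i=s_{\delta-\alpha_i}s_i\in W$.

\begin{Lemma}\label{translation}
Let $\mu\in W\Lambda$, $m=\langle\mu,\alpha_i^\vee\rangle$ and $x\in\Z$. Then
\[
|t_i^x\mu|=|\mu|+hKx^2+(hm-K)x.
\]
Moreover, $\langle t_i^x\mu,\alpha_j^\vee\rangle=\langle\mu,\alpha_j^\vee\rangle$
whenever $(\alpha_i,\alpha_j)=0$.
\end{Lemma}

\begin{proof}
As $(\mu,\delta)=K$, composing the two reflections gives
$t_i\mu=\mu+K\alpha_i-(m+K)\delta$. Hence
$t_i^x\mu=\mu+xK\alpha_i-(mx+Kx^2)\delta$, and both claims follow.
\end{proof}

The next fact is a special case of Cauchy's lemma on polygonal numbers.

\begin{Lemma}\label{cauchy}
For every odd $A\ge1$ there are integers $x_1,\dots,x_4$ with
$\sum x_j^2=A$ and $\sum x_j=1$.
\end{Lemma}

\begin{proof}
Since $4A-1\equiv3\pmod8$, the three squares theorem gives odd integers
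$u,v,w$ with $u^2+v^2+w^2=4A-1$. Choose their signs so that each is congruent
to $1$ modulo~$4$. Take for the $x_j$ the four integers
\[
\tfrac14(1+u+v+w),\quad \tfrac14(1+u-v-w),\quad
\tfrac14(1-u+v-w),\quad \tfrac14(1-u-v+w).\qedhere
\]
\end{proof}

\begin{Proposition}\label{progression}
Let $i_1,\dots,i_4$ be ordinary nodes with mutually orthogonal roots, and let
$0\le m\le K$. Suppose that $\Omega\subseteq W\Lambda$ satisfies the following
conditions.
\begin{enumerate}
\item[(i)] $\langle\mu,\alpha_{i_j}^\vee\rangle=m$ for all $\mu\in\Omega$ and
$1\le j\le4$.
\item[(ii)] Every integer in $[N,N+2hK-1]$ is the size of an element
of~$\Omega$.
\end{enumerate}
Then $S(\Lambda)$ contains every integer $n\ge N$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{translation}, applying $t_{i_1}^{x_1}\cdots t_{i_4}^{x_4}$ to
$\mu\in\Omega$ increases its size by
\[
hK\sum x_j^2+(hm-K)\sum x_j.
\]
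Let $c=hK-|hm-K|$, so that $0\le c\le hK$. By Lemma~\ref{cauchy}, and changing
the signs of all the $x_j$ if necessary, the increase can be made equal to
$c+2hKk$ for any $k\ge0$. By (ii) we obtain every $n\ge N+c$. The integers in
$[N,N+c]$ are given by (ii) itself.
\end{proof}

We shall construct the intervals needed in (ii) by means of the following
observation.

\begin{Lemma}\label{fill}
Let $0=z_0,z_1,\dots,z_k=H$ be integers with $|z_{j+1}-z_j|\le D$ for all $j$,
where $D\ge1$. Then $[N,N+D-1]+\{z_0,\dots,z_k\}$ contains $[N,N+H]$.
\end{Lemma}

\begin{proof}
Given $n\in[0,H]$, let $j$ be maximal with $z_j\le n$. Then $0\le n-z_j<D$.
\end{proof}

\section{Rearrangements of a sequence}

Let $a=(a_1,\dots,a_L)$ be a sequence whose \textsf{gaps} $a_{i+1}-a_i$ are
non-negative integers. The \textsf{cost} of a rearrangement $b$ of $a$ is
$\sum_i i(a_i-b_i)$. Let $\C(a)$ be the set of all costs. The largest is the
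cost of the reversed sequence, namely
\begin{equation}\label{H}
H(a)=\sum_{i<j}(a_j-a_i)=\sum_{i=1}^{L-1}i(L-i)(a_{i+1}-a_i).
\end{equation}
The costs of $b$ and of its reverse add up to $H(a)$. So
$\C(a)\subseteq[0,H(a)]$ is symmetric under $n\mapsto H(a)-n$. The set $\C(a)$
depends only on the list of gaps, and is unchanged when this list is reversed.
Costs add when we rearrange disjoint sets of positions.

To relate this to weights, suppose that the nodes $1,\dots,L-1$ form a diagram
of type $A_{L-1}$, and choose $a$ with gaps $m_1,\dots,m_{L-1}$. Let $s_i$
act on sequences by interchanging the entries in positions $i$ and $i+1$.
Induction on length, using (\ref{step}), gives the following.

\begin{Point}\label{dictionary}
If $w\in\langle s_1,\dots,s_{L-1}\rangle$ carries $a$ to $b$, then
$|w\Lambda|$ is the cost of~$b$, and
$\langle w\Lambda,\alpha_i^\vee\rangle=b_{i+1}-b_i$ for $1\le i<L$.
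\end{Point}

Say that $a$ is \textsf{exceptional} if $L\ge3$, its first and last gaps are
$1$, and all of its other gaps are $0$. In this case $H(a)=2L-2$. When all of
the gaps equal~$1$, the next result is due to Sack and \'Ulfarsson~\cite{SU};
see also~\cite{CG}.

\begin{Proposition}\label{interval}
Suppose that every gap of $a$ is $0$ or $1$. If $a$ is not exceptional then
$\C(a)=[0,H(a)]$. If $a$ is exceptional then $\C(a)$ contains every element of
$[0,H(a)]$ other than $L-1$.
\end{Proposition}

\begin{proof}
If $a$ is exceptional then moving its first entry to the right, one place at a
time, gives the costs $0,1,\dots,L-2$. Symmetry gives the others.

Suppose that $a$ is not exceptional, and let $k=a_L-a_1$. If $k\le1$ then
interchanging adjacent entries changes the cost by at most $1$, so the result
is clear. Assume that $k\ge2$. Then some gap other than the first and the last
equals $1$, and so $L\ge4$.

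When $L=4$ it is enough to consider $0012$ and $0123$, for which $H=7$ and
$H=10$ respectively. The rearrangements $0102$, $1002$, $0120$ of the first
have costs $1,2,3$. The rearrangements $1023$, $1032$, $1203$, $2103$, $2031$
of the second have costs $1,\dots,5$. Symmetry completes both cases.

Now let $L\ge5$ and argue by induction. Obtain $a'$, $a''$ and $a^\circ$ from
$a$ by deleting its last entry, its first entry, and both, respectively. Then
$\C(a')\cup\C(a'')\subseteq\C(a)$. We claim that
\[
[0,H(a')]\cup[0,H(a'')]\subseteq\C(a).
\]
By induction, we need only show that $L-2\in\C(a)$ when one of $a'$ and $a''$
is exceptional. Reversing the gaps if necessary, suppose that $a'$ is. As
$L\ge5$ the first gap of $a''$ is $0$, so $a''$ is not exceptional. Its
penultimate gap is $1$, so $H(a'')\ge2(L-3)\ge L-2$. Therefore
$L-2\in\C(a'')$, proving the claim.

The sequence $a^\circ$ has at least $\max(1,k-2)$ non-zero gaps, and each of
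them contributes at least $L-3\ge2$ to (\ref{H}). Hence $H(a^\circ)\ge k-1$.
The first expression in (\ref{H}) now gives
\[
H(a')+H(a'')=H(a)+H(a^\circ)-k\ge H(a)-1.
\]
By the claim and symmetry, $\C(a)$ contains $[0,H(a')]$ and
$[H(a)-H(a''),H(a)]$. These two intervals cover $[0,H(a)]$.
\end{proof}

\section{Distinct parameters}

\begin{proof}[Proof of Theorem~\ref{affine}(i)]
Let $r=\sum_i m_i$, so that $hK=er$, and let $L=e-14\ge19$. For $t\in\Z/e\Z$
put
\[
H_t=\sum_{i=1}^{L-1}i(L-i)m_{t+i}.
\]
Then $\sum_tH_t=r(L^3-L)/6$. We have $(L^3-L)/6\ge(L+14)^2=e^2$, because this
reads $1140\ge1089$ when $L=19$ and the ratio of the two sides increases
with~$L$. So $H_t\ge er$ for some $t$. Rotating the diagram, we may assume
that $t=0$.

Let $a$ have gaps $m_1,\dots,m_{L-1}$, so that $H(a)\ge er$. If $a$ were
exceptional then $r\ge2$ and $H(a)=2L-2<er$, which is impossible. By
Proposition~\ref{interval} and (\ref{dictionary}), the sizes of the elements
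of $\Omega_0=\langle s_1,\dots,s_{L-1}\rangle\Lambda$ therefore
include~$[0,er]$.

Consider the seven nodes $L+1,L+3,\dots,L+13=e-1$. Their roots are orthogonal
to each other and to $\alpha_1,\dots,\alpha_{L-1}$. Four of these nodes, say
$i_1,\dots,i_4$, have the same coefficient $m\in\{0,1\}$. Let $j$ be one of
the other three, chosen to be unmarked if $r=1$. Then $\lambda=|em_j-r|$
satisfies $2\lambda\le er$. Indeed, either $\lambda=r$, or else $\lambda<e$
and $r\ge2$.

By Lemma~\ref{translation}, the sizes in $t_j\Omega_0\cup t_j^{-1}\Omega_0$
include
\[
[er-\lambda,\,2er-\lambda]\cup[er+\lambda,\,2er+\lambda]\supseteq[er,2er].
\]
So Proposition~\ref{progression} applies to
$\Omega=\Omega_0\cup t_j\Omega_0\cup t_j^{-1}\Omega_0$ with $N=0$.
\end{proof}

When $e$ is small, one diagram has no room for this construction. If the level
is large we can use different $q$-orbits for its different pieces.

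\begin{proof}[Proof of Theorem~\ref{main}]
Each set $S(\Lambda^{(j)})$ contains $0$. If $e\ge33$ the result therefore
follows from Corollary~\ref{sumset} and Theorem~\ref{affine}(i).

Suppose that $e\le32$ and $r\ge1585$. Each part $\Q_j$ has at most $32$
elements, and $3(1+2+\dots+32)=1584$. So four of the parts have the same
cardinality,~$s$ say. Applying Lemma~\ref{translation} at a marked node, each
of the four corresponding sets of sizes contains $esx^2+(e-s)x$ for all
$x\in\Z$. By Lemma~\ref{cauchy}, their sum contains $0$ and the progression
\begin{equation}\label{prog}
es+(e-s)+2esk\qquad(k\ge0).
\end{equation}

Now take any other part, with $u$ elements. Delete one node from its diagram,
choosing an unmarked node if there is one. At least $u/2$ marked nodes remain,
so the resulting sequence $a$ of length $e$ has $H(a)\ge(e-1)u/2\ge eu/4$. By
Proposition~\ref{interval}, $\C(a)$ contains $[0,P]$ for some integer
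$P\ge H(a)/4$. (If $a$ is exceptional then $e\ge3$ and we take $P=e-2$.) These
other parts contain at least $1585-128$ parameters in total. So the sum of
their sets of sizes contains $[0,P']$ for some
\[
P'\ge1457e/16\ge2e^2\ge2es.
\]
The first term of (\ref{prog}) is at most $2es$. Hence the sum of all of the
$S(\Lambda^{(j)})$ is $\N$, and Corollary~\ref{sumset} completes the proof.
\end{proof}

For $e\ge33$ this proof only requires that one $q$-orbit of the parameters be
free of repetitions.

\begin{proof}[Proof of Corollary~\ref{BD}]
The algebra of type $B_n$ is $\HH_n(Q,-1)$, so Theorem~\ref{main} applies.
When $Q=1$ this algebra equals $\HH'\oplus T_0\HH'$, where $\HH'$ has
type~$D_n$ and $T_0$ is a unit which normalizes $\HH'$. The restriction to
$\HH'$ of an irreducible projective module is then projective, and it is
semisimple by Clifford's theorem.
\end{proof}

\section{Repeated parameters}

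In this section $\g$ has type $A^{(1)}_{e-1}$ and $r=\sum_im_i$. A quantity is
\textsf{bounded} if it is bounded in terms of $M$ alone.

\begin{Proposition}\label{bounded}
Suppose that $m_i\le M$ for all $i$ and that $\gcd(m_i)=1$. If $e$ is
sufficiently large in terms of $M$, then $S(\Lambda)$ contains every integer
$n\ge N$, for some bounded $N$.
\end{Proposition}

We use (\ref{dictionary}) with $L=e$; so $a=(a_1,\dots,a_e)$ has gaps
$m_1,\dots,m_{e-1}$. Identify the node $i$ with the pair of positions
$\{i,i+1\}$. By Proposition~\ref{progression} it is enough, after rotating the
diagram, to prove the following.
\begin{itemize}
\item[$(\dag)$] There are four disjoint nodes with the same gap, and a bounded
$N$, such that every integer in $[N,N+2er]$ is the cost of a rearrangement of
$a$ which leaves these four nodes in place.
\end{itemize}
Large and small levels need different arguments, and the next two lemmas
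together prove Proposition~\ref{bounded}.

\begin{Lemma}\label{large}
There is a bounded $r_0$ such that $(\dag)$ holds whenever $r\ge r_0$.
\end{Lemma}

\begin{proof}
For each non-zero value of the $m_i$ choose one node with this value, and call
it special. There are at most $M$ special nodes, and $e\ge r/M$, so we may
assume that $0$ is not special. Let $k$ be the number of marked nodes among
$1,\dots,e-1$. Then $k<e$ and $r\le M(k+1)$, so we may take $k$ to be as large
as we please. Some $d\in[1,M]$ is the gap at no fewer than $k/M$ of these
nodes.

We first realize every residue modulo $d$. Enclose each special node in an
interval of $M^3+2$ positions inside $[1,e]$. Let $I_1,\dots,I_t$ be the
maximal intervals in the union of these. In $I_j$ some class $c_j\in\Z/d\Z$
contains at least $M^2$ entries. For every other class $c$ which occurs
in~$I_j$, form a group consisting of one entry of class $c$ and $d-1$ entries
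of class $c_j$. These groups can be chosen disjoint. Rearrange $I_j$ so that
each group occupies consecutive positions. Moving the entry of class $c$
through its group changes the cost, modulo $d$, by an arbitrary multiple of
$c-c_j$. The differences $c-c_j$ generate $\Z/d\Z$, since the gaps at the
special nodes have greatest common divisor~$1$. Hence the rearrangements of
$I_1,\dots,I_t$ realize every residue, at a cost of at most some bounded~$N$.

Choose four disjoint nodes with gap $d$ outside the $I_j$. Let $Z$ be the
union of these nodes and the $I_j$. Then $|Z|\le z=M(M^3+2)+8$. Put
\[
k'=\Big\lfloor\frac{k}{20M^2(z+1)}\Big\rfloor.
\]
Cutting at suitable marked nodes, divide $[1,e]$ into intervals, each of which
contains between $k'$ and $2k'$ marked nodes. There are at most $k/k'$ of
these intervals, which is a bounded number. Let $I$ be the longest.

Consider the rearrangements of the positions in $I\setminus Z$. Interchanging
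the entries in two successive positions of this set changes the cost by at
most
\[
(z+1)\cdot2k'M\le k/(10M).
\]
Let $b$ be the sequence of entries in $I\setminus Z$, and let $L'$ be its
length. It has $k''\ge k'-2z$ non-zero gaps. Reversing it costs at least
$H(b)$, because spreading the positions apart only increases this cost. Since
$i(L'-i)\ge\frac12L'\min(i,L'-i)$, equation (\ref{H}) gives
$H(b)\ge L'(k'')^2/8$. For large $k$ this is at least $\varepsilon ek^2$,
where $\varepsilon>0$ depends only on $M$. So $H(b)\ge2er$ when $k$ is large.

Finally, at most $2k'+2+2z$ marked nodes meet $I\cup Z$. For large $k$ we can
therefore find at least $k/(4M)$ pairwise disjoint nodes with gap $d$ outside
$I\cup Z$. Interchanging the two entries of such a node costs $d$. Combining
these interchanges with the rearrangements of the $I_j$ gives every integer
between $N$ and $k/(4M)$. For large $k$ there are more than $k/(10M)$ such
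integers. None of these rearrangements moves $I\setminus Z$, so $(\dag)$
follows from Lemma~\ref{fill}.
\end{proof}

\begin{Lemma}\label{small}
If $r<r_0$ and $e$ is sufficiently large in terms of $M$, then $(\dag)$ holds.
\end{Lemma}

\begin{proof}
There are fewer than $r_0$ marked nodes. Rotate the diagram so that $0$ lies
in the middle of a longest run of unmarked nodes. Then $m_0=0$, and $a$ begins
and ends with at least $\lfloor e/(2r_0)\rfloor$ equal entries.

There are only finitely many lists $d_1,\dots,d_u$ of elements of $[1,r_0]$
with $u\le r_0$ and greatest common divisor $1$. So there is a bounded $C$
such that each of them satisfies a relation $\sum c_id_i=1$ with integers
$|c_i|\le C$. Set $T=2r_0C$. Then the sums $\sum x_id_i$ with $x_i\in[0,T]$
include $r_0$ consecutive integers, as we see by taking $x_i=r_0C+jc_i$ for
$0\le j<r_0$.

Let $R=r_0T+8r_0^2$. Form the union of the intervals $[i-R+1,i+R]$ over all
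marked nodes $i$, and let $I_1,\dots,I_t$ be its maximal intervals, from left
to right. For large $e$ they lie in $[1,e-8]$, and their total length is
bounded. Each $I_j$ begins with at least $R$ copies of its smallest
entry~$v_j$. For each value $v>v_j$ occurring in $I_j$, form a group
consisting of $T$ copies of $v_j$ followed by one copy of $v$. There are at
most $r_0$ groups altogether. Rearrange $I_j$ so that its groups come first,
followed by its other entries in increasing order.

Moving $v$ to the left within its group adds $x(v-v_j)$ to the cost, for any
$x\in[0,T]$. The numbers $v-v_j$ lie in $[1,r_0]$. They have greatest common
divisor~$1$, because each marked node lies in some $I_j$. We thus obtain all
of the costs in $[N,N+r_0-1]$, for some bounded $N$.

Let $b$ be the segment which runs from just after the last group in $I_t$ to
position $e-8$. It is non-decreasing. It contains at least $8r_0^2$ copies of
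$v_t$ and at least $\lfloor e/(2r_0)\rfloor-9$ copies of $a_e>v_t$. Hence
$H(b)\ge2er_0$ for large~$e$. Interchanging adjacent entries of this segment
changes the cost by at most~$r_0$. Now Lemma~\ref{fill} gives $(\dag)$, with
the four nodes $e-7$, $e-5$, $e-3$ and $e-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{repeated}]
Let $g_j\le M$ be the greatest common divisor of the multiplicities in $\Q_j$,
so that $g=\gcd(g_1,\dots,g_\kappa)$. Then
$S(\Lambda^{(j)})=g_jS(\Lambda^{(j)}/g_j)$. By Corollary~\ref{sumset} the
condition $g\mid n$ is therefore necessary. For large $e$,
Proposition~\ref{bounded} shows that $S(\Lambda^{(j)})$ contains all multiples
of $g_j$ beyond a bounded point. Choose one part for each value taken by
the~$g_j$. The sum of these sets, of which there are at most $M$, contains all
multiples of $g$ beyond a bounded point. The other sets contain $0$, so
Corollary~\ref{sumset} gives the converse.
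\end{proof}

\section{The other affine types}

It remains to prove Theorem~\ref{affine}(ii). So let $l\ge200$, let
$m_i\in\{0,1\}$ for all~$i$, and suppose that the diagram is not a cycle. Each
of its ends is a \textsf{fork}, or else is \textsf{long} or \textsf{short}
according as the end root is longer or shorter than its neighbour. At a fork
we label the two tips so that $m_0\le m_1$, or $m_l\le m_{l-1}$, respectively.

For a weight $\mu$ define $y_1(\mu),\dots,y_l(\mu)$ by
$y_{i+1}-y_i=\langle\mu,\alpha_i^\vee\rangle$, for $1\le i<l$, and by the
fourth column of the following table.
\[
\begin{array}{c|c|c|c|c|c}
\text{left end}&(\alpha_0,\alpha_0)&\delta&\langle\mu,\alpha_0^\vee\rangle
 &s_0(y_1,y_2)&\rho_i\\\hline
\text{long}&4&\alpha_0+2\alpha_1+2\alpha_2+\cdots&y_1&(-y_1,y_2)&i-\frac12\\
\text{short}&1&2\alpha_0+2\alpha_1+2\alpha_2+\cdots&2y_1&(-y_1,y_2)&i\\
\text{fork}&2&\alpha_0+\alpha_1+2\alpha_2+\cdots&y_1+y_2&(-y_2,-y_1)&i-1
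\end{array}
\]
Thus $W_p=\langle s_0,\dots,s_{p-1}\rangle$, for $2\le p\le l$, acts by signed
permutations on the first $p$ coordinates and fixes the others. At a fork the
number of sign changes must be even. Write $y=(y_1,\dots,y_l)$ for the
coordinates of $\Lambda$. By~(\ref{step}),
\begin{equation}\label{signed}
|w\Lambda|=\sum_{i=1}^l\rho_i\big(y_i-y_i(w\Lambda)\big)
\qquad\text{for }w\in W_l.
\end{equation}

Let $y_i'$ be the coordinate of $\Lambda$ at position $i$ obtained by starting
from the right end instead. The table shows that
$K=2y_1+2(m_1+\dots+m_{l-1})+2y_l'$. Hence $y_i+y_i'=K/2$ for all $i$. As
$y_1$ and $y'_l$ lie between $-\frac12$ and $1$, we have
\begin{equation}\label{estimates}
-\tfrac12\le y_i\le\tfrac12(K+1),\qquad
1\le K\le2(m_1+\dots+m_{l-1})+4,\qquad h\le2l+2.
\end{equation}

\begin{Lemma}
Theorem~\ref{affine}(ii) holds when no ordinary node is marked.
\end{Lemma}

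\begin{proof}
Reflecting the diagram if necessary, assume that $m_0=1$. By our labelling the
left end is not a fork. Let $p=l-8$ and $\Omega=W_p\Lambda$. By
(\ref{signed}), the sizes in $\Omega$ are the subset sums of $\{1,2,\dots,p\}$
if the end is short, and of $\{1,3,\dots,2p-1\}$ if it is long. The former
fill $[0,p(p+1)/2]$. The latter include $0$, $1$ and $[3,p^2-3]$, by induction
on $p\ge4$. Since $2hK\le16(l+1)$ by (\ref{estimates}), both sets contain
$[3,2hK+2]$. Proposition~\ref{progression}, applied to the nodes
$l-7,l-5,l-3,l-1$, shows that $S(\Lambda)\supseteq\N\setminus\{2\}$.

The size $2$ occurs if the left end is short. It also occurs if $m_l=1$, for
then $|s_0s_l\Lambda|=2$. In the remaining case the only possible first two
steps are $s_0$ and then $s_1$, which give the sizes $1$ and $3$. So
$2\notin S(\Lambda)$.
\end{proof}

\begin{Lemma}
If some ordinary node is marked then $S(\Lambda)=\N$.
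\end{Lemma}

\begin{proof}
Reflecting the diagram if necessary, assume that $\sum_iy_i\ge Kl/4$. Let
$T=\lfloor l/4\rfloor-21\ge29$. Choose a segment $b$ of $y$, of length $T$,
with the largest possible number $k\ge1$ of non-zero gaps. As
$8(T-1)\ge l-1$, we have $m_1+\dots+m_{l-1}\le8k$. Therefore
\[
H(b)\ge k(T-1)\ge16k+4\ge K.
\]
If $b$ is exceptional, extend it by one entry; it is then not exceptional. By
Proposition~\ref{interval}, $\C(b)\supseteq[0,K]$.

Choose a segment $d$ of $y$ of length $14$ which is disjoint from $b$. Let
$c=(c_1,\dots,c_p)$ list the remaining entries of $y$ in increasing order, and
let $N$ be the cost of the rearrangement $(c,d,b)$ of $y$. We can ensure that
$[0,N]\subseteq S(\Lambda)$. If $y$ is not exceptional, this follows from
Proposition~\ref{interval}. If $y$ is exceptional, we take $b$ at the right
end of $y$ and $d$ immediately before it, so that $N=0$.

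At most $T+15$ entries of $y$ lie outside $c$, and each is at most $K$ by
(\ref{estimates}). Hence
\[
p\ge\tfrac34l+6\qquad\text{and}\qquad
\sum_ic_i\ge K\big(\tfrac l4-T-15\big)\ge6K.
\]
Some element of $W_p$ changes the sign of every entry of $c$, except possibly
the first when the left end is a fork; in that case $\rho_1=0$. By
(\ref{signed}) and Chebyshev's sum inequality, this element increases the size
by
\[
2\sum_{i=1}^p\rho_ic_i\ge(p-1)\sum_{i=1}^pc_i
\ge6K\big(\tfrac34l+5\big)\ge2hK.
\]
Write it as a product of simple reflections. By (\ref{estimates}), each factor
changes the size by at most $K+1$.

Let $\Omega$ be the set of weights obtained from $(c,d,b)$ by acting with
$W_p$ on $c$ and rearranging $b$. By Lemma~\ref{fill}, its sizes include
$[N,N+2hK]$. The segment $d$ never moves. It contains seven disjoint nodes,
each with gap $0$ or~$1$, and four of these have the same gap. So
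Proposition~\ref{progression} gives every $n\ge N$.
\end{proof}

The last two lemmas complete the proof of Theorem~\ref{affine}.

\end{document}
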